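\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Fqb}{\bar{\mathbb F}_q}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\FF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathrm R}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{A direct proof of the rank formula for hypergeometric sheaves on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rojas-Le\'on on the rank and the lisse locus of the hypergeometric sheaves of Gabber and Loeser, with the same set of excluded primes. It uses no previous result on GKZ sheaves or on non-degenerate exponential sums. Lisseness and the rank formula both follow from one vanishing lemma for nearby cycles, which is a consequence of smooth base change.
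\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\Fq$ of characteristic $p$, a prime $\ell\neq p$ and a non-trivial character $\psi:\Fq\to\Ql^\times$. We write $\LL_{\psi(f)}$ and $\LL_{\chi(f)}$ for the pull-backs of Artin--Schreier and Kummer sheaves by a map $f$. A non-zero matrix $A\in\mathcal M_{r,n}(\ZZ)$ defines a homomorphism $[A]:\Gm^n\to\Gm^r$, whose restriction to the $i$-th factor we call $\iota_i$. To $A$ and a character $\chi=\otimes_{i=1}^n\chi_i$ of $(\Fq^\times)^n$, Gabber and Loeser attach the perverse sheaf \cite[8.1.3]{GL}
$$
\HH_{A,\chi}=\R\iota_{1!}(\LL_\psi\otimes\LL_{\chi_1})[1]\ast_!\cdots\ast_!\R\iota_{n!}(\LL_\psi\otimes\LL_{\chi_n})[1]
$$
on $\Gm^r$. For $r=1$ these objects are studied in \cite[Chapter 8]{Ka90}. For arbitrary $r$, Rojas-Le\'on \cite{RL} recently found their generic rank, and an explicit open set on which they are lisse, for all but finitely many $p$. The purpose of this article is to give a simpler proof of that result.

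Let $k$ be the rank of $A$ and $m=n-k$. Write $d(A)$ for the product of the invariant factors of $A$, and $d(A)_{\hat p}$ for its prime to $p$ part. Arrange a basis of the lattice $\ker A\subseteq\ZZ^n$ as the columns of an $n\times m$ matrix, and call its rows $b_1,\ldots,b_n\in\ZZ^m$. Put $b_0=0$, let $\Delta\subseteq\RR^m$ be the convex hull of $b_0,\ldots,b_n$, and set $v(A)=m!\Vol(\Delta)$, which is $1$ if $m=0$. A non-empty face of $\Delta$ is \emph{outer} if it misses the origin. Following \cite{RL}, we consider the condition
\begin{itemize}
\item[$(C_p)$] for each outer face $\tau$, the vectors $b_i\in\tau$ have rank $\dim\tau+1$ modulo $p$.
\end{itemize}
They have this rank over $\QQ$, so the set $S$ of primes for which $(C_p)$ fails is finite, and can be read off from their minors. Finally, working over $\ZZ$, let $T\subseteq\Gm^r$ be the image of $[A]$, a subtorus of dimension $k$, and let
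$$
Z=\bigcup_{\tau\text{ outer}}[A](H_\tau),\qquad\text{where}\quad H_\tau=\Big\{x\in\Gm^n:\sum_{b_i\in\tau}x_ib_i=0\Big\}.
$$
With these explicit $S$, $T$ and $Z$, the result is the following.

\begin{theorem}[{\cite[Theorem 1]{RL}}]\label{main}
The set $Z$ is closed in $T$. For every finite field $\Fq$ of characteristic $p\notin S\cup\{\ell\}$ and every $\chi$, the open set $U=(T\setminus Z)_{\Fq}$ is non-empty, $\HH_{A,\chi}$ vanishes outside $T_{\Fq}$, and $\HH_{A,\chi}[-k]$ restricts on $U$ to a lisse sheaf of rank $d(A)_{\hat p}\,v(A)$.
\end{theorem}

Our $S$ and $T$ are those of \cite{RL}. The two descriptions of $U$ are compared in section \ref{ex-two}.

The proof in \cite{RL} expresses $\HH_{A,\chi}$ through a GKZ sheaf, that is, through the cohomology of a family of Laurent polynomials, and shows by an elimination argument that a general member of the family is non-degenerate. The rank and the lisseness are then taken from Fu's theorems \cite[Theorem 0.4]{Fu16}, \cite[Proposition 0.1]{Fu09} and from Katz's theory of sheaves of perverse origin \cite{Ka03}. Fu's theorems extend work of Adolphson and Sperber \cite{AS89,AS93}, and rest on the study of toric compactifications by Denef and Loeser \cite{DL}.

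We keep the first step, in a coordinate-free form, and replace the others. Generic non-degeneracy becomes a dimension count. In place of the quoted theorems we use one observation: an equivariant sheaf vanishes at a point whose stabilizer acts through a non-constant rank one sheaf. We apply it to the nearby cycles of a family of torus orbits in $\PP^n$. If the orbit is constant, it gives lisseness. If the orbit breaks up into coordinate subspaces, it leaves only products of Gauss sums, and the rank is the number of these. In particular we need no resolution of singularities and no formula for the Euler characteristic of a hypersurface.

Several ideas are borrowed. The correspondence in the proof of Lemma \ref{vanishing} is modelled on the groupoids of Abbes--Saito ramification theory, which acquire an additive structure along the boundary \cite{Sa}. Counting by the simplices of a regular triangulation goes back to the series solutions of \cite{GKZ89}, and the corresponding degeneration of the orbit is that of \cite[Chapter 8]{GKZ94}. Lemma \ref{subdivide} adapts the usual procedure for subdividing a simplicial cone \cite[2.6]{Ful}, and the comparison of Euler characteristics by reduction modulo $\ell$ is as in \cite{Il}.

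In section \ref{family} we deduce Theorem \ref{main} from a statement about Laurent polynomials. Its two halves are proved in sections \ref{nearby} and \ref{rank}. Section \ref{examples} contains two examples.

\section{Reduction to a family of Laurent polynomials}\label{family}

We now allow $b_1,\ldots,b_n\in\ZZ^m$ to be any vectors spanning $\RR^m$, with $b_0$, $\Delta$ and $(C_p)$ defined as above. Let $G=\Gm^m$, and for $a\in\AAA^n$ let $f_a(g)=\sum_{i=1}^na_ig^{b_i}$. A geometric point $a$ is \emph{degenerate} if
$$
\sum_{b_i\in\tau}a_ig^{b_i}b_i=0
$$
for some outer face $\tau$ and some $g\in G$. Some of the $a_i$ may be zero.

Let $G$ act on $\PP^n$ by $gy=(g^{b_0}y_0:\cdots:g^{b_n}y_n)$. For a face $\tau$ of $\Delta$, let $e_\tau\in\PP^n$ have $i$-th coordinate $1$ if $b_i\in\tau$ and $0$ otherwise. Denote by $X$ the closure of the orbit $Ge_\Delta$. We will use the valuative description of closures \cite[7.1.9]{EGA}: for a morphism of finite type $Y\to Y'$ of noetherian schemes, every point in the closure of the image is the reduction of the image of a point of $Y$ with values in a discretely valued field.

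\begin{lemma}\label{degenerate}
Over $\ZZ$ or over a field, $X$ is the union of the orbits $Ge_\tau$. Hence $a$ is degenerate if and only if $\sum_{i=1}^na_iy_ib_i=0$ for some $y\in X$ with $y_0=0$. The degenerate points form a closed subset $D\subseteq\AAA^n_\ZZ$, and $\dim D_{\Fq}<n$ if $(C_p)$ holds.
\end{lemma}

\begin{proof}
A point of $G$ over a discretely valued field has the form $g=\varpi^ug_0$, where $\varpi$ is a uniformizer, $u\in\ZZ^m$ and the coordinates of $g_0$ are units. The reduction of $ge_\Delta$ is $\bar g_0e_\tau$, where $\tau$ is the face on which $\langle\cdot,u\rangle$ is minimal. Every face arises from some $u$. This proves the first assertion, and the second follows. Since $X$ is proper, $D$ is closed.

The orbit $Ge_\tau$ has dimension at most $\dim\tau$, because the cocharacters that are constant on $\tau$ fix $e_\tau$. If $\tau$ is outer and $y\in Ge_\tau$, then by $(C_p)$ the equation $\sum a_iy_ib_i=0$ imposes $\dim\tau+1$ independent linear conditions on $a$. So the pairs $(a,y)$ that satisfy it form a variety of dimension at most $n-1$.
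\end{proof}

Let $\LL_\eta$ be a Kummer sheaf on $G$, let $\pi:\AAA^n\times G\to\AAA^n$ be the projection, and put
$$
\GGG=\R\pi_!(\LL_{\psi(f_a(g))}\otimes\LL_{\eta(g)}).
$$
Up to a shift, this is the GKZ sheaf of \cite{Fu16}. The next statement contains what \cite{RL} takes from \cite{Fu09,Fu16,Ka03}. We will prove it directly.

\begin{theorem}\label{toric}
Assume $(C_p)$. On the dense open set $V=(\AAA^n\setminus D)_{\Fqb}$, the cohomology sheaves of $\GGG$ are lisse, and the alternating sum of their ranks is $(-1)^mm!\Vol(\Delta)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{toric}]
As $\ker A$ is a direct summand of $\ZZ^n$, the map $g\mapsto(g^{b_i})_i$ identifies $G$ with a direct factor of $\Gm^n$, say $\Gm^n=T'\times G$. Then $[A](tg)=\phi(t)$, where $\phi:T'\to T$ is an isogeny of degree $d(A)$. By definition $D\cap\Gm^n=\bigcup_\tau GH_\tau$. This set is $G$-stable, so it equals $D'\times G$ with $D'=D\cap T'$, and $Z=\phi(D')$. By Lemma \ref{degenerate}, $Z$ is closed and $\dim Z_{\Fq}<k$, so $U\neq\emptyset$.

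The K\"unneth formula gives $\HH_{A,\chi}=\R[A]_!(\LL_{\psi(x_1+\cdots+x_n)}\otimes\LL_\chi)[n]$. For $x=tg$ we have $x_1+\cdots+x_n=f_t(g)$. Taking $\LL_\eta=\LL_\chi|_G$, base change and the projection formula yield
\begin{equation}\label{HG}
\HH_{A,\chi}\cong\phi_\ast\big((\LL_\chi\otimes\GGG)|_{T'}\big)[n],
\end{equation}
which is supported on $T$. Over $\Fq$, the map $\phi$ is a purely inseparable isogeny followed by an \'etale one of degree $d(A)_{\hat p}$, and $\phi^{-1}(U)$ does not meet $D$. By Theorem \ref{toric}, the cohomology sheaves of $\HH_{A,\chi}|_U$ are lisse, and the alternating sum of their ranks is $(-1)^kd(A)_{\hat p}v(A)$. A perverse sheaf with lisse cohomology on a smooth $k$-dimensional variety is concentrated in degree $-k$, which finishes the proof.
\end{proof}

Theorem \ref{toric} is obvious for $m=0$. In the next two sections we assume that $m>0$ and that $(C_p)$ holds, and we work over $\Fqb$.

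\section{A vanishing criterion for nearby cycles}\label{nearby}

Let $\kappa\supseteq\Fqb$ be an algebraically closed field, $R=\kappa[[s]]$ and $K=\kappa((s))$. For $Y$ of finite type over $R$ and a constructible sheaf $\FF$ on $Y_K$, let $\Psi\FF\in D^b_c(Y_\kappa,\Ql)$ be the complex of nearby cycles. We ignore the Galois action, so $\Psi\FF$ depends only on the pull-back of $\FF$ to $Y_{\bar K}$. We need the following general properties \cite[XIII]{SGA7}, \cite[Th.\ finitude, 2.16 and 3.2]{SGA45}.
\begin{itemize}
\item[(N1)] $\Psi$ commutes with smooth pull-back, with proper direct image, and with tensor product by a lisse sheaf on $Y$.
\item[(N2)] Suppose that $Y=Y_\kappa\otimes_\kappa R$, and that $\FF$ is the tensor product of a lisse sheaf on $Y$ and a sheaf pulled back from $Y_\kappa$. Then the natural map $\FF|_{Y_\kappa}\to\Psi\FF$ is an isomorphism.
\end{itemize}

Given $w\in\ZZ^n$, let $\beta_w:G_K\to\AAA^n_K$ be the quasi-finite, $G$-equivariant map $g\mapsto(s^{w_i}g^{b_i})_i$. Let $j:\AAA^n\hookrightarrow\PP^n$ be the chart $y_0=1$. For $a\in R^n$, with reduction $\bar a\in\kappa^n$, consider the sheaf
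$$
\FF=j_!\big(\beta_{w!}\LL_\eta\otimes\LL_{\psi(a_1y_1+\cdots+a_ny_n)}\big)
$$
on $\PP^n_K$. By the projection formula and (N1), the stalk of $\GGG$ at the $\bar K$-point $as^w=(a_is^{w_i})_i$ is
\begin{equation}\label{stalk}
\GGG_{as^w}=\R\Gamma(\PP^n_{\bar K},\FF)=\R\Gamma(\PP^n_\kappa,\Psi\FF).
\end{equation}

\begin{lemma}\label{vanishing}
The stalk of $\Psi\FF$ at $z\in\PP^n(\kappa)$ vanishes in each of the following cases:
\begin{itemize}
\item[(i)] $z_0=0$ and $\sum_{i=1}^n\bar a_iz_ib_i\neq0$;
\item[(ii)] $z_0\neq0$ and $z$ is fixed by a subtorus $G'\subseteq G$ on which $\LL_\eta$ is not constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W\subseteq(G\times\AAA^1\times\PP^n)_R$ be the scheme of triples $(g,c,y)$ such that
$$
\sum_{i=1}^na_ig^{b_i}y_i=\sum_{i=1}^na_iy_i+cy_0.
$$
Define $p_1,p_2:W\to\PP^n_R$ by $p_1(g,c,y)=y$ and $p_2(g,c,y)=gy$. The involution $(g,c,y)\mapsto(g^{-1},-c,gy)$ of $W$ exchanges them. On $W_K$ we have
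\begin{equation}\label{equivariance}
p_2^\ast\FF\cong p_1^\ast\FF\otimes\LL_{\eta(g)}\otimes\LL_{\psi(c)}.
\end{equation}
Indeed, both sides are extensions by zero from the open set $y_0\neq0$. There the isomorphism follows from the equivariance of $\beta_w$, the multiplicativity of $\LL_\eta$ and the additivity of $\LL_\psi$.

Let $C\subseteq W_\kappa$ be $\{1\}\times\AAA^1\times\{z\}$ in case (i), and $G'\times\{0\}\times\{z\}$ in case (ii). The map $p_1$ is smooth along $C$ by the Jacobian criterion: in case (i) the differential of the equation with respect to $g$ is $\sum\bar a_iz_ib_i\neq0$, and in case (ii) the coefficient of $c$ is $z_0\neq0$. The involution preserves $C$, so $p_2$ is smooth along $C$ too.

Now apply $\Psi$ to (\ref{equivariance}) and restrict to $C$, which both maps contract to $z$. By (N1), the constant complex $(\Psi\FF)_z$ on $C$ is isomorphic to its tensor product with $\LL_{\eta(g)}\otimes\LL_{\psi(c)}$. In both cases this rank one sheaf is not constant on $C$, so $(\Psi\FF)_z=0$.
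\end{proof}

\begin{proposition}\label{lisse}
The cohomology sheaves of $\GGG$ are lisse on $V$.
\end{proposition}

\begin{proof}
It suffices to show that their specialization maps are bijective, and this can be tested on morphisms $a:\Spec(R)\to V$ with $R$ as above. Take $w=0$. The formula for $\FF$ then defines a sheaf on all of $\PP^n_R$, supported on $X$, and the specialization map $\GGG_{\bar a}\to\GGG_a$ is induced by $\FF|_{\PP^n_\kappa}\to\Psi\FF$. The latter is an isomorphism on $\AAA^n$ by (N2). At a point of $X$ with $y_0=0$ its source vanishes by definition, and its target vanishes by Lemmas \ref{degenerate} and \ref{vanishing}(i), since $\bar a$ is not degenerate.
\end{proof}

\section{Computation of the rank}\label{rank}

By Proposition \ref{lisse}, the Euler characteristic
$$
E(\eta)=\chi_c(G,\LL_{\psi(f_a)}\otimes\LL_\eta)
$$
is the same for all geometric points $a$ of $V$. We must show that it is $(-1)^mm!\Vol(\Delta)$. Note that
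\begin{equation}\label{twist}
E(\eta\rho)=E(\eta)\quad\text{if the order of $\rho$ is a power of $\ell$.}
\end{equation}
This is because the Euler characteristic of a lisse sheaf can be computed after reducing a lattice in it modulo the maximal ideal of the coefficient ring, and the reduction of $\LL_\rho$ is trivial.

Choose heights $w_1,\ldots,w_n\in\QQ$ and put $w_0=0$. A \emph{cell} is the set of all $i\in\{0,\ldots,n\}$ at which $w_i+\langle b_i,u\rangle$ is minimal, for some $u\in\RR^m$. The convex hulls of the corresponding sets of points $b_i$ form a polyhedral subdivision of $\Delta$ \cite[Chapter 7]{GKZ94}. We call $w$ \emph{central} if each maximal cell has the form $\{0\}\cup\sigma$, with $(b_i)_{i\in\sigma}$ a basis of $\RR^m$. The subdivision is then a triangulation, and
\begin{equation}\label{volume}
m!\Vol(\Delta)=\sum_\sigma\delta_\sigma,\qquad\text{where}\quad\delta_\sigma=|\det(b_i)_{i\in\sigma}|.
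\end{equation}
Generic heights $w_1,\ldots,w_n$ close to $1$ are central. Indeed, genericity makes all cells affinely independent. For a maximal cell not containing $0$, the vector $u$ would be close to $0$ and the minimum close to $1$, which is more than the value at $i=0$.

\begin{proposition}\label{count}
If there is a central $w$ for which every $\delta_\sigma$ is prime to $p$, then $E(\eta)=(-1)^mm!\Vol(\Delta)$.
\end{proposition}

\begin{proof}
After scaling $w$, we may assume that $w$ and the vectors $u$ defining the maximal cells are integral. For a non-maximal cell $I$ containing $0$, the characters $g^{b_i}$ with $i\in I$ are trivial on a subtorus $G_I\neq1$. By (\ref{twist}) we may assume that $\LL_\eta$ is non-constant on every $G_I$: choose a character $G\to\Gm$ that is non-trivial on all of them, and twist by the pull-back of a Kummer sheaf whose order is a large power of $\ell$. Take $a_1,\ldots,a_n\in\kappa$ algebraically independent over $\Fqb$. Then $as^w$ lies over the generic point of $V$, so $E(\eta)=\chi_c(\PP^n_\kappa,\Psi\FF)$ by (\ref{stalk}).

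Suppose that $(\Psi\FF)_z\neq0$. Then $z$ is in the closure of the image of $\beta_w$, so it is the reduction of $\beta_w(g)$ for a point $g$ over a discretely valued extension of $K$. Normalize the valuation so that $s$ has value $1$, and let $u\in\QQ^m$ be the valuation of $g$. The $i$-th coordinate of $\beta_w(g)$ has valuation $w_i+\langle b_i,u\rangle$, so $I=\{i:z_i\neq0\}$ is a cell. It lies in a maximal cell $\{0\}\cup\sigma$. The $b_i$ with $i\in\sigma$ are independent modulo $p$, so Lemma \ref{vanishing}(i) forces $0\in I$, and then Lemma \ref{vanishing}(ii) forces $I=\{0\}\cup\sigma$. Therefore
$$
E(\eta)=\sum_\sigma\chi_c(O_\sigma,\Psi\FF),\qquad O_\sigma=\{y\in\AAA^n_\kappa:y_i\neq0\Leftrightarrow i\in\sigma\}\cong\Gm^m.
$$

Fix $\sigma$, let $u$ define the cell $\{0\}\cup\sigma$, and put $w'_i=w_i+\langle b_i,u\rangle$ for $1\leq i\leq n$. This number is zero for $i\in\sigma$ and positive otherwise. Since $\beta_{w'}(g)=\beta_w(s^ug)$ and Kummer sheaves are geometrically invariant under translation, $\beta_{w!}\LL_\eta\cong\beta_{w'!}\LL_\eta$ over $\bar K$. Now $\beta_{w'}$ extends to a map from $G_R$ to the open subset $\prod_{i\in\sigma}y_i\neq0$ of $\AAA^n_R$. This map is finite, because its coordinates with index in $\sigma$ already define an isogeny. Its special fibre is that isogeny $\gamma:G\to O_\sigma$, which is \'etale of degree $\delta_\sigma$. By (N1) and (N2),
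$$
\Psi\FF|_{O_\sigma}\cong\gamma_\ast\LL_\eta\otimes\LL_{\psi(\sum_{i\in\sigma}a_iy_i)}.
$$
The sheaf $\gamma_\ast\LL_\eta$ is a sum of $\delta_\sigma$ Kummer sheaves, being a summand of the direct image of $\Ql$ under an isogeny of degree prime to $p$. For every Kummer sheaf $\LL_\rho$ on $\Gm$ we have $\chi_c(\Gm,\LL_{\rho(y)}\otimes\LL_{\psi(a_iy)})=-1$, the case of a Gauss sum \cite[Sommes trig., 4.2]{SGA45}. The K\"unneth formula gives $\chi_c(O_\sigma,\Psi\FF)=(-1)^m\delta_\sigma$, and we conclude by (\ref{volume}).
\end{proof}

This already proves Theorem \ref{main} outside an explicit finite set of primes. To reach every $p\notin S$, we refine the triangulation.

\begin{lemma}\label{subdivide}
After multiplying all the $b_i$ by a power of $\ell$ and appending to them some lattice points of the dilated polytope, the hypothesis of Proposition \ref{count} holds.
\end{lemma}

\begin{proof}
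Both operations preserve $(C_p)$. Start with any central $w$, and suppose that $p$ divides some $\delta_\sigma$. Then there is a relation
$$
\sum_{i\in I}c_ib_i=pb
$$
with $\emptyset\neq I\subseteq\sigma$, $b\in\ZZ^m$ and positive integers $c_i$ prime to $p$. The simplex $\sigma$ is a face of only one maximal simplex, so it lies in a facet of $\Delta$, which is outer. By $(C_p)$ and Cramer's rule, the linear form equal to $1$ on that facet has $p$-integral coefficients. Applying it to the relation shows that $p$ divides $\sum c_i$. Adding a multiple of $p$ to one of the $c_i$, and changing $b$ accordingly, we may assume that $\sum c_i=p\ell^\nu$ for some $\nu\geq 0$. Put $\lambda_i=c_i/(p\ell^\nu)$.

Multiply all the $b_i$ by $\ell^\nu$. Now $b=\sum_{i\in I}\lambda_ib_i$ is a lattice point in the relative interior of the simplex $I$. Append it, with a height slightly smaller than $\sum\lambda_iw_i$. The new triangulation is the stellar subdivision at $b$, and is again central. Each $\sigma'\supseteq I$ is replaced by the $|I|\leq m$ bases obtained by exchanging one $b_i$, $i\in I$, for $b$. Their determinants are $\pm\lambda_i\delta_{\sigma'}$, and $\mathrm{ord}_p\lambda_i=-1$. So the positive integer $\sum_\sigma(m+1)^{\mathrm{ord}_p\delta_\sigma}$ decreases, and after finitely many steps no $\delta_\sigma$ is divisible by $p$.
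\end{proof}

\begin{proof}[End of the proof of Theorem \ref{toric}]
Let $N$ be the power of $\ell$ given by Lemma \ref{subdivide}, and let $a\in V(\Fqb)$. The point $(a,0,\ldots,0)$ is non-degenerate for the new list of vectors, and its Laurent polynomial is $f_a(g^N)$. Apply Proposition \ref{count} to this list and the Kummer sheaf $[N]^\ast\LL_\eta$, where $[N]$ is the $N$-th power map of $G$. By the projection formula and (\ref{twist}),
$$
(-1)^mm!\Vol(N\Delta)=\chi_c\big(G,[N]^\ast(\LL_{\psi(f_a)}\otimes\LL_\eta)\big)=\sum_{\rho^N=1}E(\eta\rho)=N^mE(\eta).
$$
Dividing by $N^m$ gives the result.
\end{proof}

\section{Examples}\label{examples}

\subsection{The case $A=(1\cdots1)$}
Let $n\geq2$. The $b_i$ add up to zero, and any $n-1$ of them form a basis of $\ZZ^{n-1}$, so $S$ and $Z$ are empty. For $w=(1,\ldots,1)$, the image of $\beta_w$ is the hypersurface $y_1\cdots y_n=s^n$. It degenerates to the $n$ coordinate hyperplanes, each of which contributes one product of Gauss sums. We recover the fact that Kloosterman sheaves in $n$ variables are lisse of rank $n$ on $\Gm$.

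\subsection{The case $A=(2\;\,{-2})$}\label{ex-two}
In \cite[Corollary 2]{RL} the open set is written as the image of the non-degenerate locus, while our $U$ is the complement of the image of the degenerate locus. The two agree if $d(A)_{\hat p}=1$. In general the second description is the one needed, since every point of a fibre of $\phi$ contributes to (\ref{HG}).

For instance, take $A=(2\;\,{-2})$ and $p$ odd. Then $f_a(g)=(a_1+a_2)g$, we may take $T'=\{(t,1)\}$, and $\phi(t,1)=t^2$. Only $t=-1$ is degenerate, so the non-degenerate locus maps onto $\Gm$, whereas $Z=\{1\}$. By (\ref{HG}), the stalk of $\HH_{A,\chi}$ has Euler characteristic $-1$ at the point $1$ and $-2$ elsewhere. So this point has to be removed, as it is in \cite[4.1]{RL}.

\begin{thebibliography}{GKZ94}

\bibitem[AS89]{AS89} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. \textbf{130} (1989), 367--406.

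\bibitem[AS93]{AS93} A. Adolphson and S. Sperber, \emph{Twisted exponential sums and Newton polyhedra}, J. Reine Angew. Math. \textbf{443} (1993), 151--178.

\bibitem[DL91]{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. \textbf{106} (1991), 275--294.

\bibitem[EGA2]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem[Fu09]{Fu09} L. Fu, \emph{Weights of twisted exponential sums}, Math. Z. \textbf{262} (2009), 449--472.

\bibitem[Fu16]{Fu16} L. Fu, \emph{$\ell$-adic GKZ hypergeometric sheaves and exponential sums}, Adv. Math. \textbf{298} (2016), 51--88.

\bibitem[Ful93]{Ful} W. Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem[GKZ89]{GKZ89} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. \textbf{23} (1989), 94--106.

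\bibitem[GKZ94]{GKZ94} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[GL96]{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.

\bibitem[Ill81]{Il} L. Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P. Deligne)}, Ast\'erisque \textbf{82--83} (1981), 161--172.

\bibitem[Kat90]{Ka90} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[Kat03]{Ka03} N. M. Katz, \emph{A semicontinuity result for monodromy under degeneration}, Forum Math. \textbf{15} (2003), 191--200.

\bibitem[RL26]{RL} A. Rojas-Le\'on, \emph{On the rank of hypergeometric sheaves on higher dimensional tori}, arXiv:2606.11054 (2026).

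\bibitem[Sai17]{Sa} T. Saito, \emph{Wild ramification and the cotangent bundle}, J. Algebraic Geom. \textbf{26} (2017), 399--473.

\bibitem[SGA4$\frac12$]{SGA45} P. Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[SGA7]{SGA7} P. Deligne and N. M. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\end{thebibliography}

\end{document}
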